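\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title[A classification result for PQK manifolds]{A Short Proof of a
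Classification Result for Positive Quaternion K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amann showed that a $20$-dimensional Positive Quaternion K\"ahler
Manifold with vanishing $\hat A$-genus is symmetric unless its isometry
group has dimension $15$, $22$ or $29$. We give a short proof which
also covers these three values. It needs no computer calculations, no
list of candidate groups and no theory of rational curves. Its core is
a recognition theorem for Wolf spaces, which we read off from two
coefficients of the holomorphic Lefschetz formula on the twistor space.
\end{abstract}

\maketitle

\section*{Introduction}

A connected Riemannian manifold of dimension $4n\geq 8$ whose holonomy
group lies in $\Sp(n)\Sp(1)$ is called a Quaternion K\"ahler Manifold.
Its metric is Einstein, and the manifold is called \emph{positive} if
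it is complete and the Einstein constant is positive. The symmetric
examples were classified by Wolf \cite{Wo} and are named after him.
Work in this area has been guided by the following conjecture.

\begin{conj*}[LeBrun, Salamon]
Up to scaling, the Wolf spaces are the only Positive Quaternion
K\"ahler Manifolds.
\end{conj*}

In 2009 Amann \cite[Theorem A]{Am} confirmed it for manifolds $M$ of
dimension $20$ which satisfy $\hat A(M)[M]=0$ and
$\dim\Isom(M)\notin\{15,22,29\}$. The purpose of this article is to
give a short proof of his theorem. The second hypothesis will not be
needed.

\begin{main}\label{theoA}
Let $M$ be a Positive Quaternion K\"ahler Manifold of dimension $20$.
If $\hat A(M)[M]=0$, then $M$ is a Wolf space.
\end{main}

As in \cite{Am}, the proof has two halves. The first shows that
$\dim\Isom(M)\geq 15$, so that the isometry group has rank at least
three. This bound is Amann's, and so are its ingredients: the Hilbert
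polynomial, a Chern number inequality and a congruence modulo $7$. We
only arrange the computation so that it can be done by hand. The second
half works in every dimension.

\begin{main}\label{theoB}
A Positive Quaternion K\"ahler Manifold $M^{4n}$ with
$\rk\Isom(M)>n/2$ is a Wolf space.
\end{main}

A count of weights reduces this to a recognition theorem which involves
only one point of the twistor space.

\begin{main}\label{theoC}
Let $M$ be a Positive Quaternion K\"ahler Manifold with twistor space
$Z$. Suppose that a circle of isometries of $M$ fixes a point $z\in Z$
and acts on $T_zZ$ with positive weights only. Then $M$ is a Wolf
space.
\end{main}

Here is the idea. The holomorphic Lefschetz formula expresses the
character of the adjoint representation of $\Isom(M)$ through fixed
points in $Z$, and only $z$ contributes to its two top coefficients.
The first coefficient shows that the weight $\lambda$ of the contact
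line bundle at $z$ is a root. The reflection in $\lambda$ then forces
the coroot $\lambda^\vee$ to act on $T_zZ$ with weights $2,1,\dots,1$.
For this circle the second coefficient provides enough roots to make
the orbit of $z$ open.

\medskip

We know of three earlier routes to Amann's theorem. His own goes
through a list of possible isometry groups and their subgroups, and
uses theorems of Fang \cite{Fa} and of Dancer and Swann \cite{DS}.

The second route is the closest to ours. Buczy\'nski, Wi\'sniewski and
Weber \cite{BWW} settled dimensions $12$ and $16$ by studying the
extremal fixed components of a maximal torus on $Z$. Building on this,
Occhetta, Romano, Sol\'a Conde and Wi\'sniewski
\cite[Theorem 6.1]{ORSW} proved Theorem \ref{theoB} under the weaker
assumption $\rk\geq\max(2,(n-3)/2)$, even for contact Fano manifolds
with reductive automorphism group. Together with Amann's bound this
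already implies Theorem \ref{theoA}. The main work lies in their
Theorem 5.1, which recognises $Z$ when the rank is at least two and
\emph{all} extremal components are points. Its proof determines the
type of the group and relies on classification results for
$\cc^*$-actions of small bandwidth \cite{RW,ORSW2}. Daura Serrano,
Gohr, Lawn and Schedler \cite{DGLS} use the same theorem in their proof
of the conjecture up to dimension $56$.

Finally, proofs of the whole conjecture have appeared in recent
preprints, among them \cite{OA} and \cite{HLW}; see also Fu's account
\cite{Fu}. These two rest on moduli of stable maps and on the geometry
of contact lines.

Thus Theorems \ref{theoA} and \ref{theoB} are known statements. Our
contribution is the direct proof of Theorem \ref{theoC}, which takes
the place of \cite[Theorem 5.1]{ORSW}. From \cite{BWW} we borrow the
pairing of weights and the comparison of extremal components with root
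spaces. The count along edges in Section \ref{sec04} adapts an idea
from \cite[Section 6]{ORSW}. The outermost weight spaces of a space of
sections are studied by other means in \cite{BWW,ORSW2}, and expanding
a fixed-point formula at infinity is a classical device \cite{AH}. No
result of the papers mentioned so far in this comparison is used in our
proofs.

\medskip

\noindent\textbf{Structure of the article.}
Section \ref{sec01} states the classical results we quote. In Section
\ref{sec02} we bound the isometry group from below in dimension $20$.
Section \ref{sec03} contains the proof of Theorem \ref{theoC}, and in
Section \ref{sec04} we deduce Theorems \ref{theoB} and \ref{theoA}.

\section{Positive Quaternion K\"ahler Manifolds}\label{sec01}

Throughout, $M^{4n}$ is a Positive Quaternion K\"ahler Manifold with
$n\geq2$. It is compact, and so is $G=\Isom_0(M)$. We write $d=\dim G$
and $r=\rk G$, and $\g$ denotes the complexified Lie algebra of $G$.
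Dimensions of complex manifolds and complex vector spaces are taken
over $\cc$.

\begin{theo}[{\cite[Sections 4 and 6]{Sa}, \cite{NT}}]\label{twistor}
The twistor space $\pi\colon Z\to M$ is an $\s^2$-bundle with the
following properties.
\begin{itemize}
\item $Z$ is a projective manifold of dimension $2n+1$ with a
K\"ahler--Einstein metric of positive scalar curvature. The fibres of
$\pi$ are complex curves.
\item The horizontal distribution $D\subset TZ$ is a holomorphic
contact distribution: with $L=TZ/D$, the Lie bracket induces a
non-degenerate skew form $D\times D\to L$. The line bundle $L$ is
ample, has degree $2$ on the fibres, and satisfies
$L^{n+1}\cong K_Z^{-1}$.
\item The action of $G$ lifts to an effective action on $Z$ by
holomorphic isometries preserving $D$, and $H^0(Z,L)\cong\g$ as
$G$-modules.
\item The antipodal map of the fibres is an antiholomorphic involution
$\sigma$ of $Z$ which preserves $D$ and commutes with $G$.
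\end{itemize}
\end{theo}

In particular, Kodaira's vanishing theorem gives
\begin{align}\label{kodaira}
H^i(Z,L^k)=0\qquad\text{for } i>0 \text{ and } k\geq -n.
\end{align}
We also use the Chern number inequality for compact K\"ahler--Einstein
manifolds \cite{CO}. In dimension $N$, with K\"ahler class $\omega$, it
reads
\begin{align}\label{chern}
\int\big(2(N+1)c_2-Nc_1^2\big)\,\omega^{N-2}\geq 0.
\end{align}

\begin{theo}\label{known}
If $M$ is homogeneous, then it is a Wolf space (Alekseevskii, see
\cite[14.56]{Be}). If $b_2(M)\neq0$, then $M$ is the Wolf space
$\Gr_2(\cc^{n+2})$ (LeBrun and Salamon \cite{LS}).
\end{theo}

Now let a circle act holomorphically on a connected projective manifold
$X$. A component of the fixed set is called a \emph{source} if all
weights of its normal bundle are positive.

\begin{theo}[\cite{Fr,At}]\label{source}
There is exactly one source $Y$, and $b_2(Y)\leq b_2(X)$. If the action
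lifts to an ample line bundle, then the weight of this bundle is
strictly larger on $Y$ than on any other fixed component.
\end{theo}

These are the standard properties of the moment map. It is a perfect
Morse--Bott function with even indices, so it has a single locally
maximal critical component, namely $Y$. When it is formed with an
invariant curvature form of the ample bundle, its value on a fixed
component is the weight of the bundle there.

\begin{theo}[{Holomorphic Lefschetz formula, \cite[Section 4]{AS}}]
\label{lefschetz}
Let the action lift to a holomorphic line bundle $A$. Then, as rational
functions of $t$,
\begin{align*}
\sum_i(-1)^i\tr\big(t\mid H^i(X,A)\big)
=\sum_F t^{a(F)}\int_F
\frac{\ch(A)\td(F)}{\prod_j\big(1-t^{-w_j}e^{-x_j}\big)}.
\end{align*}
Here $F$ runs through the fixed components, $a(F)$ is the weight of $A$
on $F$, and the $x_j$ are the Chern roots of the normal bundle of $F$,
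with weights $w_j$.
\end{theo}

\section{Preparations}\label{sec02}

This is the only section in which the dimension and the $\hat A$-genus
matter. The result is part of \cite[Section 4]{Am}.

\begin{prop}\label{bound}
If $n=5$ and $\hat A(M)[M]=0$, then $d\geq15$. In particular, $r\geq3$.
\end{prop}

\begin{proof}
Put $h=c_1(L)$, so that $c_1(Z)=6h$ and $\td(Z)=e^{3h}\hat A(Z)$. The
class $\hat A(Z)$ lives in degrees divisible by $4$, while $Z$ has real
dimension $22$. Hence Riemann--Roch gives
\begin{align}\label{hilbert}
P(m):=\chi(Z,L^{m-3})=\int_Z e^{mh}\hat A(Z)=\int_Z\sinh(mh)\,\hat A(Z).
\end{align}
This is an odd polynomial of degree $11$ with integer values on $\zz$.
By \eqref{kodaira} we have $P(1)=P(2)=0$, $P(3)=1$ and $P(4)=d$. The
odd polynomial
\begin{align*}
\binom{m+j}{2j+1}=\frac{m(m^2-1^2)\cdots(m^2-j^2)}{(2j+1)!}
\end{align*}
is integral on $\zz$, vanishes at $m=0,\dots,j$ and equals $1$ at
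$m=j+1$. Therefore
\begin{align}\label{basis}
P(m)=\binom{m+2}{5}+(d-6)\binom{m+3}{7}+a\binom{m+4}{9}+b\binom{m+5}{11}
\end{align}
with integers $a$ and $b$.

As a real bundle, $TZ\cong\pi^*TM\oplus L$. Thus
$\hat A(Z)=\pi^*\hat A(M)\cdot\frac{h/2}{\sinh(h/2)}$, and integration
over the fibres yields
\begin{align*}
P(\tfrac12)=\int_Z\frac h2\,\pi^*\hat A(M)=\pm\hat A(M)[M]=0.
\end{align*}
At $m=\frac12$ the polynomial $\binom{m+j}{2j+1}$ takes the value
$\frac12(-16)^{-j}\binom{2j}{j}$. So \eqref{basis} turns into
$6\cdot16^3-20\cdot16^2(d-6)+70\cdot16\,a-252\,b=0$, that is,
\begin{align}\label{relation}
1280\,(d-6)=6144+7\,(40a-9b).
\end{align}

Next we compare the coefficients of $m^{11}$ and $m^9$ in
\eqref{hilbert} and \eqref{basis}. They give
\begin{align*}
b=\int_Zh^{11}>0,\qquad
a-\frac b2=\frac1{24}\int_Z\big(2c_2(Z)-36h^2\big)h^9 .
\end{align*}
Inequality \eqref{chern} with $N=11$ says that
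$\int_Z2c_2(Z)h^9\geq33b$. Hence $a\geq\frac38b$ and $40a-9b>0$. Now
\eqref{relation} shows that $d>10$, and modulo $7$ it shows that
$d\equiv1$. Thus $d\geq15$.

A compact Lie group of rank at most $2$ has at most $12$ roots, so its
dimension is at most $14$. Hence $r\geq3$.
\end{proof}

\section{Isometry groups}\label{sec03}

From now on $n\geq2$ is arbitrary and $r\geq1$. Fix a maximal torus
$\T\subset G$. By a \emph{circle} we mean a homomorphism
$\xi\colon\s^1\to\T$, and by its source we mean the source of its
action on $Z$. Circles and characters of $\T$ are written additively,
and $\langle\beta,\xi\rangle\in\zz$ is their natural pairing.

\begin{lemma}\label{top}
Let $\xi$ be a circle with source $Y$. Let $\ell$ be its weight on
$L|_Y$, and let $N_1$ be the part of weight $1$ of the normal bundle of
$Y$. Then $\chi(Y,\OO_Y)=1$ and, as $t\to\infty$,
\begin{align*}
\tr\big(\xi(t)\mid\g\big)=\chi(Y,L)\,t^{\ell}
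+\chi(Y,L\otimes N_1^*)\,t^{\ell-1}+O(t^{\ell-2}).
\end{align*}
\end{lemma}

\begin{proof}
Apply Theorem \ref{lefschetz} to $A=\OO_Z$ and to $A=L$. By
\eqref{kodaira} the left-hand sides are $1$ and $\tr(\xi(t)\mid\g)$. We
expand the right-hand sides in powers of $t^{-1}$. A factor
$(1-t^{-w}e^{-x})^{-1}$ equals $1+t^{-w}e^{-x}+O(t^{-2w})$ if $w>0$,
and it is $O(t^{-1})$ if $w<0$. So the contribution of $Y$ is
\begin{align*}
t^{a(Y)}\big(\chi(Y,A)+\chi(Y,A\otimes N_1^*)\,t^{-1}+O(t^{-2})\big).
\end{align*}
Every other component $F$ has a negative normal weight and contributes
$O(t^{a(F)-1})$. For $A=\OO_Z$ all $a(F)$ vanish, which gives the first
claim. For $A=L$ we have $a(F)\leq\ell-1$ by Theorem \ref{source},
which gives the second.
\end{proof}

Let $z\in Z$ be fixed by $\T$. We write $\lambda(z)$ for the weight of
$\T$ on $L_z$, and we call the weights of $\T$ on $T_zZ$ the
\emph{weights at $z$}. They consist of $\lambda(z)$ and the $2n$
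weights of $D_z$. The skew form $D_z\times D_z\to L_z$ is equivariant,
so it pairs the weight spaces of $\beta$ and $\beta'$ trivially unless
$\beta+\beta'=\lambda(z)$. As it is non-degenerate,
\begin{align}\label{pairing}
\beta \text{ is a weight of } D_z
\quad\Longleftrightarrow\quad
\lambda(z)-\beta \text{ is a weight of } D_z.
\end{align}

Call a circle \emph{generic} if it has the same fixed points in $Z$ as
$\T$ and takes distinct values on the distinct elements of the finite
set formed by $0$, the roots of $G$ and the $\lambda(z)$. Since $\T$
has only finitely many isotropy groups, these conditions hold outside
finitely many hyperplanes.

\begin{lemma}\label{root}
Let $Y$ be the source of a generic circle $\xi$, and let $z\in Y$. Then
$\lambda(z)\neq0$. Moreover, $\chi(Y,L)=1$ if $\lambda(z)$ is a root of
$G$, and $\chi(Y,L)=0$ otherwise.
\end{lemma}

\begin{proof}
The non-zero weights at $z$ are those normal to $Y$, so they are
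positive on $\xi$. Such weights exist because $\T$ acts non-trivially.
If $\lambda(z)$ were zero, \eqref{pairing} would show that their
negatives are weights at $z$ as well, which is impossible. By Lemma
\ref{top} and genericity, $\chi(Y,L)$ is the multiplicity of
$\lambda(z)$ in $\g$. Root spaces are one-dimensional, and the claim
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoC}]
Choose $\T$ to contain the given circle. The point $z$ is an isolated
fixed point of this circle, so it is fixed by $\T$. Put
$\lambda=\lambda(z)$.

\step{1} \emph{The weight $\lambda$ is a root.}
Positivity on all weights at $z$ defines a non-empty open cone, so some
generic circle $\xi$ has this property. Its source is $\{z\}$. Since
$\chi(\{z\},L)=1$, Lemma \ref{root} shows that $\lambda$ is a root.

\step{2} \emph{The coroot $\lambda^\vee$ acts with weight $1$ on all of
$D_z$.}
Let $g\in G$ normalise $\T$ and induce the reflection
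$s(\beta)=\beta-\langle\beta,\lambda^\vee\rangle\lambda$. The point
$z'=\sigma(gz)$ is fixed by $\T$. Since $\sigma$ is antiholomorphic, it
changes the signs of all weights. So the weights at $z'$ are the
$-s(\beta)$, where $\beta$ runs through the weights at $z$, and
$\lambda(z')=-s(\lambda)=\lambda$. By Theorem \ref{source}, the last
equation forces $z'$ to lie in the source of $\xi$. Thus $z'=z$, and
every weight $\beta$ at $z$ satisfies
\begin{align*}
0<\langle-s(\beta),\xi\rangle
=\langle\beta,\lambda^\vee\rangle\langle\lambda,\xi\rangle
-\langle\beta,\xi\rangle .
\end{align*}
Both $\langle\lambda,\xi\rangle$ and $\langle\beta,\xi\rangle$ are
positive, so the integer $\langle\beta,\lambda^\vee\rangle$ is at least
$1$. If $\beta$ is a weight of $D_z$, the same applies to
$\lambda-\beta$ by \eqref{pairing}. These two integers add up to
$\langle\lambda,\lambda^\vee\rangle=2$. Hence both are equal to $1$.

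\step{3} \emph{The group $G$ acts transitively on $Z$.}
By Step 2 the circle $\lambda^\vee$ has source $\{z\}$, with $\ell=2$
and $\dim N_1=2n$. Lemma \ref{top} yields
\begin{align*}
\tr\big(\lambda^\vee(t)\mid\g\big)=t^2+2n\,t+O(1).
\end{align*}
So $2n+1$ roots of $G$ are positive on $\lambda^\vee$. Together with
their negatives, these are $4n+2$ roots not orthogonal to $\lambda$.

Let $K\supset\T$ be the identity component of the stabiliser of $z$ in
$G$. It acts on the line $L_z$ by a character which extends $\lambda$.
This character is trivial on the commutator subgroup of $K$, which
contains the images of the coroots of $K$. Hence all roots of $K$ are
orthogonal to $\lambda$. It follows that $\dim G-\dim K\geq4n+2$, which
is the real dimension of $Z$. The compact orbit $Gz$ is therefore open,
and $Gz=Z$.

Consequently $M$ is homogeneous, and it is a Wolf space by Theorem
\ref{known}.
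\end{proof}

\section{Proof of Theorems B and A}\label{sec04}

\begin{proof}[Proof of Theorem \ref{theoB}]
Suppose that $r\geq1$ and that $M$ is not a Wolf space. We show that
$n\geq2r$. By Theorem \ref{known} we have $b_2(Z)=b_2(M)+1=1$, and by
Theorem \ref{theoC} no circle has a point as its source. Let $Y$ be the
source of a generic circle $\xi$, and let $z\in Y$.

\step{1} \emph{We have $\dim Y\geq2$.}
We know that $Y$ is not a point. If it were a curve, Lemma \ref{top}
and Riemann--Roch would give $\chi(Y,L)=1+\deg L|_Y\geq2$. This
contradicts Lemma \ref{root}.

\smallskip

Let $C$ be the convex cone generated by the weights at $z$. It contains
no line, since $\xi$ is positive on the non-zero weights. It has
dimension $r$, since $\T$ acts effectively by isometries and hence
faithfully on $T_zZ$. For a face $\Phi$ of $C$, let
$V_\Phi\subset T_zZ$ be the sum of the weight spaces whose weights lie
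in $\Phi$. Thus $V_{\{0\}}=T_zY$.

\step{2} \emph{Every edge $\rho$ of $C$ satisfies
$\dim V_\rho\geq\dim Y+2$.}
The edge contains a non-zero weight, so we only have to exclude
$\dim V_\rho=\dim Y+1$. Assume that this equality holds. Choose a
circle $\eta$ which vanishes on $\rho$ and is positive on
$C\setminus\rho$. Its fixed component $W$ through $z$ is its source,
and $T_zW=V_\rho$. So $Y$ is a hypersurface in $W$. By Theorem
\ref{source} we have $b_2(W)\leq1$. Hence the class of $Y$ is a
positive multiple of $c_1(L|_W)$, and $Y$ meets every closed subvariety
of $W$ of positive dimension.

The source of $-\xi$ acting on $W$ is a fixed component different from
$Y$. It is therefore disjoint from $Y$, and so it is a single point
$z'$, which is fixed by $\T$. The weights at $z'$ tangent to $W$ vanish
on $\eta$ and are negative on $\xi$. The other weights at $z'$ are
positive on $\eta$. For a large integer $k$, all weights at $z'$ are
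thus positive on $k\eta-\xi$. This circle has a point as its source, a
contradiction.

\step{3} \emph{Conclusion.}
The facets of $C$ have only the origin in common, and $\lambda(z)\neq0$
by Lemma \ref{root}. So some facet $\Phi$ does not contain
$\lambda(z)$. Then $V_\Phi$ maps to zero in $L_z$, that is,
$V_\Phi\subset D_z$. Moreover, no two elements of $\Phi$ add up to
$\lambda(z)$. Hence $V_\Phi$ is isotropic for the skew form on $D_z$,
and $\dim V_\Phi\leq n$. On the other hand, $\Phi$ has dimension $r-1$
and therefore at least $r-1$ edges. Steps 2 and 1 now give
\begin{equation*}
n\geq\dim V_\Phi\geq\dim Y+2(r-1)\geq2r.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoA}]
Here $n=5$, and Proposition \ref{bound} gives $r\geq3>n/2$. So Theorem
\ref{theoB} applies.
\end{proof}

\begin{rem}
Let $\delta(k)$ be the largest dimension of a compact Lie group of rank
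$k$. By the classification of simple Lie algebras, its values for
$k=1,\dots,11$ are
\begin{align*}
3,\ 14,\ 21,\ 52,\ 55,\ 78,\ 133,\ 248,\ 251,\ 262,\ 269,
\end{align*}
and $\delta(k)=k(2k+1)$ for $k\geq12$. Theorem \ref{theoB} shows that
$M^{4n}$ is a Wolf space whenever
$\dim\Isom(M)>\delta(\lfloor n/2\rfloor)$. For every $n$ this threshold
lies below the one in \cite[Theorem C]{Am}, so the symmetry asserted
there follows as well. The characterisation of quaternionic projective
spaces by $b_4=1$ in \cite[Theorem B]{Am} is a separate result, which
we do not treat.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Am} M.~Amann, \emph{Partial classification results for
positive quaternion K\"ahler manifolds}, arXiv:0911.4587 (2009).

\bibitem{At} M.~F.~Atiyah, \emph{Convexity and commuting Hamiltonians},
Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{AH} M.~F.~Atiyah and F.~Hirzebruch, \emph{Spin-manifolds and
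group actions}, in: Essays on Topology and Related Topics, Springer,
1970, 18--28.

\bibitem{AS} M.~F.~Atiyah and I.~M.~Singer, \emph{The index of elliptic
operators III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem{Be} A.~L.~Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BWW} J.~Buczy\'nski and J.~A.~Wi\'sniewski, with an appendix
by A.~Weber, \emph{Algebraic torus actions on contact manifolds},
J. Differential Geom. \textbf{121} (2022), 227--289.

\bibitem{CO} B.-Y.~Chen and K.~Ogiue, \emph{Some characterizations of
complex space forms in terms of Chern classes}, Quart. J. Math. Oxford
\textbf{26} (1975), 459--464.

\bibitem{DS} A.~Dancer and A.~Swann, \emph{Quaternionic K\"ahler
manifolds of cohomogeneity one}, Internat. J. Math. \textbf{10} (1999),
541--570.

\bibitem{DGLS} J.~Daura Serrano, A.~Gohr, M.-A.~Lawn and T.~Schedler,
\emph{The LeBrun--Salamon conjecture is true in dimensions up to $56$},
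arXiv:2610.06336 (2026).

\bibitem{Fa} F.~Fang, \emph{Positive quaternionic K\"ahler manifolds
and symmetry rank II}, Math. Res. Lett. \textbf{15} (2008), 641--651.

\bibitem{Fr} T.~Frankel, \emph{Fixed points and torsion on K\"ahler
manifolds}, Ann. of Math. \textbf{70} (1959), 1--8.

\bibitem{Fu} B.~Fu, \emph{The classification of Fano contact manifolds
revisited}, arXiv:2611.01423 (2026).

\bibitem{HLW} Z.~Hu, K.~Liu and X.~Wan, \emph{Transverse rational
curves and the LeBrun--Salamon conjecture}, arXiv:2610.10410 (2026).

\bibitem{LS} C.~LeBrun and S.~Salamon, \emph{Strong rigidity of
positive quaternion-K\"ahler manifolds}, Invent. Math. \textbf{118}
(1994), 109--132.

\bibitem{NT} T.~Nitta and M.~Takeuchi, \emph{Contact structures on
twistor spaces}, J. Math. Soc. Japan \textbf{39} (1987), 139--162.

\bibitem{ORSW} G.~Occhetta, E.~A.~Romano, L.~E.~Sol\'a Conde and
J.~A.~Wi\'sniewski, \emph{High rank torus actions on contact
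manifolds}, Selecta Math. (N.S.) \textbf{27} (2021); arXiv:2004.05971.

\bibitem{ORSW2} G.~Occhetta, E.~A.~Romano, L.~E.~Sol\'a Conde and
J.~A.~Wi\'sniewski, \emph{Small bandwidth $\cc^*$-actions and
birational geometry}, arXiv:1911.12129.

\bibitem{OA} OpenAI, \emph{Contact Fano manifolds and the
LeBrun--Salamon conjecture}, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{RW} E.~A.~Romano and J.~A.~Wi\'sniewski, \emph{Adjunction for
varieties with a $\cc^*$ action}, arXiv:1904.01896.

\bibitem{Sa} S.~Salamon, \emph{Quaternionic K\"ahler manifolds},
Invent. Math. \textbf{67} (1982), 143--171.

\bibitem{Wo} J.~A.~Wolf, \emph{Complex homogeneous contact manifolds
and quaternionic symmetric spaces}, J. Math. Mech. \textbf{14} (1965),
1033--1047.

\end{thebibliography}

\end{document}
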